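\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\renewcommand{\H}{\mathbb H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}\newcommand{\g}{\mathfrak g}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{The exact modular depth of $q$-series associated to cones}
\author{Claude}
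\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Milas and van Ittersum proved that certain lattice sums over the complement of a hyperplane arrangement are quasi-Jacobi forms. In their sums all chambers carry the same weight, which for the $q$-series of a simple Lie algebra amounts to a parity condition. We remove this hypothesis, for every integral arrangement. With arbitrary weights on the chambers, the lattice sum obeys the quasi-Jacobi transformation laws up to terms of lower depth, with coefficients that extend to a cut plane. Its depth is exactly the degree of the weight as a polynomial in sign functions. In particular, the sum is a quasi-Jacobi form if and only if the weight is constant.

This gives the modular behaviour of the series $F_{\g,\ell,k}$ for all simple~$\g$ and all $k$ and~$\ell$. We also prove that the parity condition is necessary for their quasimodularity if $k$ is large compared with~$\ell$, and for all $k$ and~$\ell$ if the number of positive roots is odd.
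\end{abstract}
\maketitle

\section{Introduction}
The $q$-analogues of multiple zeta values and of Witten zeta values are sums of a rational function of $q^{m_1},\dots,q^{m_n}$ over the lattice points of a cone. Such a sum often becomes quasimodular when the sums over complementary cones are added to it. We determine how the individual cone sums transform, and which combinations of them are quasi-Jacobi forms.

The guiding example is the series
\[
F_{\g,\ell,k}(q)=\sum_{\lambda\in P_+}\dim(V_\lambda)^\ell\prod_{\alpha\in\Delta_+}\bigg(\frac{q^{(\lambda+\rho,\alpha)/2}}{1-q^{(\lambda+\rho,\alpha)}}\bigg)^{k}\qquad(k\ge1,\ \ell\ge0)
\]
of a simple Lie algebra~$\g$, normalized as in~\cite{MvI}; see also~\cite{Mil}. If $k\equiv\ell\pmod 2$, the Weyl group turns it into a sum over all chambers with equal weights. Milas and van Ittersum \cite[Theorems~1.1 and~1.2]{MvI} show that sums of this kind are quasi-Jacobi forms for two classes of arrangements, which cover the classical root systems. If $k\not\equiv\ell\pmod2$, the chambers appear with alternating signs and their theorems do not apply.

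We allow any weights. Let $S\subset\Z^n\setminus\{0\}$ be a finite set spanning~$\R^n$. A \emph{chamber weight} is a complex-valued function~$w$ on the complement of the hyperplanes $v\cdot m=0$ $(v\in S)$ that is constant on each chamber. It is a polynomial in the functions $\sgn(v\cdot m)$, and $\deg w$ denotes the least degree of such a polynomial. Thus $\deg w\le n$, and the indicator function of one chamber has degree~$n$ (Lemma~\ref{lem:VG}).

Write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Let $p$ be a polynomial in variables $X_{v,\nu}$ $(v\in S,\ \nu\in\Q)$, and let $f_p(x)$ be the result of substituting
\[
X_{v,\nu}=\frac{1+e(v\cdot x+\nu)}{1-e(v\cdot x+\nu)}.
\]
The cases $\nu=0$ and $\nu=\frac12$ give the variables $X_v$ and $X_v^{-1}$ of~\cite{MvI}. As there, $p$ is \emph{admissible} if for each $y\in\R^n\setminus\{0\}$ it becomes zero when every $X_{v,\nu}$ with $v\cdot y\neq0$ is replaced by $\sgn(v\cdot y)$. For $s\in\Q^n$ put
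\[
\Psi^{(s)}_{S,p,w}(z;\tau)=\sum_{\substack{m\in s+\Z^n\\ v\cdot m\ne0\ (v\in S)}}w(m)\,e(z\cdot m)\,f_p(m\tau).
\]
Consider the affine hyperplanes $v\cdot x\in\Z$ for $v\in S$, and $v\cdot x+\nu\in\Z$ for the variables occurring in~$p$. A \emph{vertex} is a point where $n$ independent ones meet. Let $N$ be a positive integer such that $s$ and all vertices lie in $\frac1N\Z^n$.

Our results concern \emph{quantum quasi-Jacobi forms} (Definition~\ref{def:qqj}). A form of depth~$D$ satisfies the quasi-Jacobi laws of index~$0$ modulo forms of depth $D-1$. The coefficients of the latter are rational functions in the elliptic law. In the modular law for a matrix with bottom row $(c,d)$, they extend holomorphically in~$\tau$ to the cut plane $c\tau+d\notin(-\infty,0]$.

\begin{thm}\label{thm:main1}
Let $p$ be admissible and let $w$ be a chamber weight. For some $c_S>0$ the sum $\Psi^{(s)}_{S,p,w}$ converges absolutely and locally uniformly on $|\Im z|<c_S\Im\tau$. It continues to a quantum quasi-Jacobi form of level~$N$, mixed weight at most $\deg p$, and depth at most $\deg w$.
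\end{thm}

The bound on the depth is always attained.

\begin{thm}\label{thm:main2}
If $f_p\ne0$ and $w\neq0$, then the depth of $\Psi^{(s)}_{S,p,w}$ equals $\deg w$. In particular, $\Psi^{(s)}_{S,p,w}$ is a polar quasi-Jacobi form of index~$0$ and mixed weight on some congruence subgroup if and only if $w$ is constant.
\end{thm}

The main theorems of~\cite{MvI} correspond to $w=1$, with $N=1$ and $N=2$ (see the remark ending Section~\ref{sec:K}). For $w=1$ and general~$S$ one obtains the quasimodularity predicted by Zagier in the introduction of~\cite{MvI}. That case needs only partial fractions; the work here lies in positive depth and in the converse.

\begin{thm}\label{thm:lie}
Let $\g$ be a simple Lie algebra of rank~$n$ with $n_+$ positive roots, and let $\omega(\g)$ be the largest number of mutually orthogonal roots.
\begin{enumerate}
\item The series $F_{\g,\ell,k}$ is a quantum quasimodular form of mixed weight at most $(k+\ell)n_+$ and depth at most $\omega(\g)$. It is quasimodular if $k\equiv\ell\pmod2$.
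\item Suppose that $n_+$ is odd, or that $k>\ell n_++n+1$. If $k\not\equiv\ell\pmod 2$, then $F_{\g,\ell,k}$ is not a sum of quasimodular forms on any congruence subgroup.
\end{enumerate}
\end{thm}

Here $\omega(\g)$ is $\lceil n/2\rceil$ for~$A_n$, $2\lfloor n/2\rfloor$ for~$D_n$, $4$ for~$E_6$, and $n$ otherwise. Theorem~\ref{thm:main2} does not imply~(2), since the depth can drop when the elliptic variables are specialized. We expect (2) to hold without its first hypothesis, but we have not proved this.

We prove Theorem~\ref{thm:main1} by reducing to Kronecker series with a chamber weight inserted. A modular transformation changes only the argument of that weight. We compute the effect of this change by intersecting two cones, and each resulting term contains an integral that converges on the cut plane. For Theorem~\ref{thm:main2} we recover $\deg w$ from the poles of highest order of the lattice sum.

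Several earlier works are close to ours. Quasimodularity of related sums over flows in graphs is studied in~\cite{GM,Moz}, and modular forms attached to complete fans in~\cite{BG}. In rank one, non-constant weights give Eisenstein series of odd weight. The continuation of their period functions to the cut plane goes back to Lewis--Zagier~\cite{LZ} and Bettin--Conrey~\cite{BC}, and they are basic examples of Zagier's holomorphic quantum modular forms (see~\cite{BOW}). Our definition combines that notion with the higher depth of~\cite{BKM} and the elliptic variables of~\cite{BF}. Murakami~\cite{Mur} proves transformation laws of a similar shape for false theta functions of any rank and for odd Eisenstein series, by Poisson summation with signs. Our period integrals resemble state integrals~\cite{GK} and Goncharov's quantum polylogarithms~\cite{Gon}. The partial fractions follow Szenes~\cite{Sze} and Brion--Vergne~\cite{BV}. The degree of a chamber weight is due to Varchenko and Gelfand~\cite{VG}, and the generic displacement of a cone is borrowed from Fulton and Sturmfels~\cite{FS}.

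Section~\ref{sec:prelim} contains the definitions and the partial fraction decomposition. Theorems~\ref{thm:main1}, \ref{thm:main2} and~\ref{thm:lie} are proved in Sections~\ref{sec:K}, \ref{sec:depth} and~\ref{sec:roots}.

\section{Preliminaries}\label{sec:prelim}
Vector spaces, subspaces, hyperplanes, bases, and linear or affine forms are rational. A real or complex vector is \emph{irrational} if no non-zero linear form vanishes on it. A statement holds \emph{generically} if it holds outside finitely many hyperplanes.

\subsection{Chamber weights}
We identify chamber weights on a space~$V$ that agree generically, and put $\deg0=-1$. The \emph{jump} of~$w$ across a hyperplane $b=0$ is the difference of its limits from the sides $b>0$ and $b<0$. It is a chamber weight on that hyperplane.

\begin{lem}[\cite{VG}]\label{lem:VG}
A chamber weight is a polynomial of degree at most~$D$ in the signs of its arrangement if and only if all its $(D+1)$-fold iterated jumps vanish. In particular, the degree does not depend on the arrangement and is at most $\dim V$.
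\end{lem}
\begin{proof}
A jump lowers the degree of a polynomial in signs. For the converse, use induction on the dimension and on the number of hyperplanes. The jump across $b=0$ is a polynomial of degree at most $D-1$ in the restrictions of the other signs. Subtract from~$w$ the same polynomial in the unrestricted signs, multiplied by $\frac12\sgn b$. The result has no jump across $b=0$, so this hyperplane can be deleted.
\end{proof}

For a basis $B$ of~$V^*$ with dual basis $B^*=(b^*)$, put
\[
J_B(m,\xi)=\prod_{b\in B}\frac{\sgn b(m)+\sgn\xi(b^*)}2=J_{B^*}(\xi,m),\qquad R_B(x)=\frac{|\det B|}{\prod_{b\in B}b(x)}.
\]
Generically $\xi(m)>0$ on the support of~$J_B$. If $\Re b(x)$ has the sign of $b(m)$ for all~$b$, then
\begin{equation}\label{eq:laplace}
R_B(x)=\int_{V_\R^*}J_B(m,\xi)\,e^{-\xi(x)}\,d\xi .
\end{equation}

\begin{lem}\label{lem:adapted}
Let $U\subseteq V^*$ be a subspace. Every $R_B$ is a linear combination of fractions $R_{B'}$ for which $B'$ contains a basis of~$U$.
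\end{lem}
\begin{proof}
If $B\cap U$ does not span~$U$, there is a non-zero $b_0=\sum_{b\in B\setminus U}c_bb$ in~$U$. In $R_B=\sum c_b(b/b_0)R_B$ each term has one more basis vector in~$U$. Repeat.
\end{proof}

\subsection{Quantum quasi-Jacobi forms}
Let $\vartheta$ be the odd Jacobi theta function. Let $\cP_n$ consist of the meromorphic functions on $\C^n\times\H$ that become holomorphic after multiplication by finitely many factors $\vartheta(\xi\cdot z;\tau)$ with $\xi\in\Z^n\setminus\{0\}$. Let $\cR\subset\cP_n$ be the $\C$-algebra generated by $e(y)$ and $1/(1-e(y))$, where $y$ runs over the non-constant affine forms in $(z,\tau)$.

For $\gamma\in\mathrm{SL}_2(\Z)$ with bottom row $(c,d)$ and $c\ne0$, write
\[
\sigma=c\tau+d,\qquad \C_\gamma=\{\tau\in\C:\sigma\notin(-\infty,0]\}.
\]
Let $\cO_\gamma$ be the ring of functions holomorphic near $\{0\}\times\C_\gamma\subset\C^n\times\C$.

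\begin{defn}\label{def:qqj}
Put $\cJ_n^{-1}=0$, and let $D\ge0$. Let $\phi\in\cP_n$ be invariant under $\tau\mapsto\tau+N$ and under translation of~$z$ by $N\Z^n$. It is a \emph{quantum quasi-Jacobi form} of weight~$k$, level~$N$ and depth at most~$D$ if there are finitely many $\phi_{i,j}\in\cP_n$, with $\phi_{0,0}=\phi$, such that
\begin{align}
\sigma^{-k}\phi\Big(\frac z\sigma;\gamma\tau\Big)-\sum_{i,j}\phi_{i,j}(z;\tau)\Big(\frac c\sigma\Big)^{i+|j|}z^j&\ \in\ \cO_\gamma\cdot\cJ_n^{D-1},\label{eq:M}\\
\phi(z+\lambda\tau;\tau)-\sum_j\phi_{0,j}(z;\tau)(-\lambda)^j&\ \in\ \cR\cdot\cJ_n^{D-1}\label{eq:E}
\end{align}
for all $\gamma\in\Gamma(N)$ with $c\neq0$ and all $\lambda\in N\Z^n$. Here \eqref{eq:M} is read near $\{0\}\times\H$. We write $\cJ_n^D$ for the span of these forms, over all weights and levels. The \emph{depth} of a function is the least~$D$ for which it lies in~$\cJ_n^D$. For $n=0$ we speak of \emph{quantum quasimodular forms}.
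\end{defn}

This depth is not the degree in~$E_2$. For $D=0$ the two laws are those of \cite[Section~2.2]{MvI} in index~$0$, restricted to $\Gamma(N)$ and $N\Z^n$. Hence polar quasi-Jacobi forms of index~$0$ on congruence subgroups lie in~$\cJ^0_n$. We impose no condition at the cusps.

\subsection{Partial fractions}
Put $\varphi(y)=1/(1-e(y))$, so that $X_{v,\nu}=2\varphi(v\cdot x+\nu)-1$. For $j\ge-1$ let $\varphi_j(y)$ be the coefficient of~$t^j$ in the Laurent expansion of $\varphi(y+t)$ at $t=0$. It is defined for every $y\in\C$, and outside~$\Z$ it is a polynomial of degree at most $j+1$ in $\varphi(y)$. We use the identities
\begin{gather}
\varphi(-y)=1-\varphi(y),\qquad \varphi(y)=\frac1M\sum_{i\bmod M}\varphi\Big(\frac{y+i}M\Big),\label{eq:dist}\\
\prod_i\varphi(y_i)=\varphi\Big(\sum_iy_i\Big)\Big(\prod_i\varphi(y_i)-\prod_i\big(\varphi(y_i)-1\big)\Big).\label{eq:circuit}
\end{gather}

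Let $\eta\in V_\R^*$ be irrational. Call a function $f$ on $V_\C$ \emph{$\eta$-decaying} if $e(t\eta(x))f(x)$ is integrable over $x_0+iV_\R$ for all small $t>0$ and almost all real~$x_0$. A basis of~$V^*$ is \emph{$\eta$-positive} if $\eta$ has positive coordinates in it. For such a basis $b_1,\dots,b_r$, the product
\begin{equation}\label{eq:simple}
\prod_{i=1}^r\varphi_{j_i}\big(b_i(x)+\kappa_i\tau+\nu_i\big)\qquad(j_i\ge0,\ \kappa_i,\nu_i\in\Q)
\end{equation}
is $\eta$-decaying, because $e(ty)\varphi_j(y)$ decays exponentially as $|\Im y|\to\infty$ for $0<t<1$. The same holds after restricting the product to a subspace.

If $p$ is admissible, then $f_p(x)$ decays exponentially in $|\Im x|$, uniformly while the arguments $v\cdot x+\nu$ stay away from~$\Z$. Indeed, if the direction of $\Im x$ is close to a unit vector~$y$, then the $X_{v,\nu}$ with $v\cdot y\ne0$ are exponentially close to $\sgn(v\cdot y)$, and the others are bounded. Compactness of the sphere gives the claim, as in \cite[Section~3.2]{MvI}. So $f_p$ is $\eta$-decaying for every~$\eta$, and the convergence in Theorem~\ref{thm:main1} follows.

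\begin{lem}\label{lem:pf}
Let $f$ be an $\eta$-decaying polynomial of degree at most~$k$ in functions $\varphi(a(x)+\kappa\tau+\nu)$, where $a\in V^*\setminus\{0\}$ and $\kappa,\nu\in\Q$. Then $f$ is a linear combination of products~\eqref{eq:simple} with $\eta$-positive bases and $r+|j|\le k$. Their polar hyperplanes are among those of the given functions. The coefficients are functions of~$\tau$ in~$\cR$. If all $\kappa$ vanish, then so do all~$\kappa_i$, and the coefficients are constants.
\end{lem}
\begin{proof}
In a monomial of~$f$, add an independent variable $u_i$ to the argument of the $i$-th factor. Suppose that the linear parts are dependent. By~\eqref{eq:dist} we can rescale them so that some of them add up to zero. Apply~\eqref{eq:circuit} to these factors. The first factor on the right does not involve~$x$, and its argument contains a non-zero linear form in~$u$. The number of factors involving~$x$ drops, and the total number of factors does not increase.

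We end with products of at most $k$ factors, in which those involving~$x$ have independent linear parts. When these form a basis, we make it $\eta$-positive using~\eqref{eq:dist}. Now put $u=tu^0$ with $u^0$ irrational, and take the constant term in~$t$. The factors free of~$x$ have at most simple poles in~$t$. Hence $f=f_1+f_2$, where $f_1$ has the required form and $f_2$ is a sum of functions each of which is constant in some direction.

A product of directional derivatives annihilates~$f_2$. So the integrable function $e(t\eta(x))f_2(x)$ on $x_0+iV_\R$ is annihilated by a non-zero operator with constant coefficients. Its Fourier transform therefore vanishes, and $f_2=0$.
\end{proof}

\section{Transformation laws}\label{sec:K}
\subsection{Kronecker series}
Let $w$ be a chamber weight on~$\Q^r$. Choose an irrational $\epsilon\in\R^r$, and extend $w$ to all rational points by $w^\epsilon(m)=\lim_{t\downarrow0}w(m+t\epsilon)$. For $\mu,\nu\in\Q^r$ and $0<\Im z_i<\Im\tau$ define
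\[
K_{w,\mu,\nu}(z,u;\tau)=\sum_{m\in\mu+\Z^r}w^\epsilon(m)\,e(z\cdot m)\prod_{i=1}^r\varphi(m_i\tau+\nu_i+u_i)=\sum_{j_1,\dots,j_r\ge-1}K^{[j]}_{w,\mu,\nu}(z;\tau)\,u^j .
\]
The choice of~$\epsilon$ is part of the data. For $w=1$ this is a product of Kronecker's functions~\cite{Zag}, translated by torsion points.

To continue the series in~$z$, cut $\R^r$ into relatively open simplicial cones on which $w^\epsilon$ and the signs of the coordinates are constant. The points of $\mu+\Z^r$ in such a cone form finitely many sets $m_0+\sum_i\N_0\xi_i$, where the $\xi_i\in\Z^r$ generate the cone. Expanding the non-constant factors in geometric series, we find that one such set contributes
\begin{equation}\label{eq:cont}
\sum_{l}c(l)\,\frac{e(m_0\cdot(z+l\tau))}{\prod_i\big(1-e(\xi_i\cdot(z+l\tau))\big)}.
\end{equation}
Here $l\in\Z^r$ satisfies $l\cdot\xi_i\ge0$ and $l\cdot m_0\gg|l|$. Up to the constant factors, $c(l)=e^{O(|u||l|)}$. For small~$u$, the series times $\prod_i\vartheta(\xi_i\cdot z;\tau)$ converges locally uniformly for all~$z$. Hence $K^{[j]}\in\cP_r$.

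Let $\cK_n^D$ be the span of the functions $K^{[j]}_{w,\mu,\nu}(Lz;\tau)$, where $\deg w\le D$ and $L:\Q^n\to\Q^r$ is surjective. We assign the weight $r+|j|$ to such a function.

For $0<\alpha<1$, a computation of Fourier coefficients gives
\begin{equation}\label{eq:fourier1}
\sum_{l\in\Z}\frac{e(-\alpha l)}{y+l}=-2\pi i\,e(\alpha y)\varphi(y).
\end{equation}
Write $z=\alpha\tau+\beta$ with $\alpha\in(0,1)^r$ and $\beta\in\R^r$. It follows that
\begin{equation}\label{eq:fourier}
(-2\pi i)^re(\alpha\cdot u)\,K_{w,\mu,\nu}(z,u;\tau)=\sum_{(m,l)\in(\mu,\nu)+\Z^{2r}}\frac{w^\epsilon(m)\,e(\beta\cdot m-\alpha\cdot l)}{\prod_i(m_i\tau+l_i+u_i)}.
\end{equation}
We read such series as distributions in $(\alpha,\beta)$, for fixed $\tau\in\H$ and small generic~$u$. Their coefficients are bounded, so they may be rearranged freely.

\subsection{Intersecting two cones}
For bases $A,B$ of~$V^*$ and generic $m,m'\in V_\R$, put
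\[
P_{A,B}(m,m';x)=\int_{V^*_\R}J_B(m,\xi)\,J_A(m',-\xi)\,e^{-\xi(x)}\,d\xi .
\]
This is a rational function of~$x$, homogeneous of degree $-r$ with $r=\dim V$. It is a chamber weight in each of $m$ and~$m'$.

\begin{prop}\label{prop:cones}
If $\deg w\le D$, then $\big(w(m')-w(m)\big)R_B(x)$ is a linear combination of products
\begin{equation}\label{eq:product}
P_{A_1,B_1}(m_1,m_1';x_1)\cdot w_2(m_2)R_{B_2}(x_2).
\end{equation}
In each product the indices refer to a decomposition $V=V_1\oplus V_2$ with $V_1\ne0$, and $\deg w_2\le D-1$.
\end{prop}
\begin{proof}
We first prove the statement without the bound on $\deg w_2$, by induction on~$r$. For $r=0$ there is nothing to prove. By triangulating the chambers, we may assume that $w$ is the indicator function of $\{a>0\text{ for all }a\in A\}$ for a basis~$A$.

Let $C_B(m)\subset V_\R^*$ be the cone generated by the vectors $\sgn(b(m))\,b$, and define $C_A(m')$ likewise. Fix an irrational $\theta$ with positive coordinates in~$A$, and consider
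\[
\Pi=C_B(m)\cap\big(\theta-C_A(m')\big).
\]
For a pointed cone~$T$, let $\mathcal L(T)$ be the rational function $\int_Te^{-\xi(x)}d\xi$. Brion's formula (\cite{Bri}; see \cite[Chapters~6 and~8]{Bar}) states that a polyhedron without lines has exponential integral $\sum_\pi e^{-\pi(x)}\mathcal L(T_\pi)$, where $\pi$ runs over the vertices and $T_\pi$ is the cone of directions at~$\pi$. Applying it to $t\Pi$ and letting $t\downarrow0$, we obtain
\[
\mathcal L\big(C_B(m)\cap-C_A(m')\big)=\sum_\pi\mathcal L(T_\pi).
\]

As $\theta$ is irrational, each vertex comes from subsets $I\subseteq A$ and $I'\subseteq B$ whose disjoint union is a basis. Write $\theta=\sum_{a\in I}\theta_aa+\sum_{b\in I'}\theta_bb$. The pair gives a vertex exactly when $\sgn\theta_a=\sgn a(m')$ and $\sgn\theta_b=\sgn b(m)$ for all $a\in I$, $b\in I'$. The cone $T_\pi$ is then cut out by
\[
\sgn(b(m))\,\xi(b^*)\ge0\quad(b\notin I'),\qquad \sgn(a(m'))\,\xi(-a^*)\ge0\quad(a\notin I).
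\]
Let $E$ be the basis dual to these $r$ vectors $b^*$ and~$-a^*$. It consists of a basis of the span of~$I$ and a basis of the span of~$I'$. Collecting the signs gives
\begin{equation}\label{eq:displace}
P_{A,B}(m,m';x)=\sum_{I,I'}\chi_I(m')\chi_{I'}(m)R_E(x),
\end{equation}
where, for the given pair, $\chi_I=\prod_{a\in I}\frac12(\sgn a+\sgn\theta_a)$ and $\chi_{I'}$ is defined likewise.

For $m'=m$ the hyperplane $\xi(m)=0$ separates the two cones, so $P_{A,B}(m,m;x)=0$. Subtracting this case from~\eqref{eq:displace} yields
\[
P_{A,B}(m,m';x)=\sum_{I\ne\emptyset,\,I'}\big(\chi_I(m')-\chi_I(m)\big)\chi_{I'}(m)R_E(x).
\]
The term $I=A$ is $(w(m')-w(m))R_B(x)$. Every other term factors along the decomposition of~$V^*$ into the spans of $I$ and~$I'$, and the induction hypothesis applies to its first factor.

For the degree bound, let $w$ be a product of at most $D$ signs, and let $U$ be the span of their linear forms. By Lemma~\ref{lem:adapted} we may assume that $B$ contains a basis of~$U$. Apply the first part to the factor of~$R_B$ belonging to~$U$. Each resulting $w_2$ comes from a space of dimension less than $\dim U\le D$. By Lemma~\ref{lem:VG} its degree is at most $D-1$.
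\end{proof}

\subsection{The modular law}
Fix $\gamma$ with $c\ne0$. Put $m'=dm-cl$ and $\alpha'=d\alpha-c\beta$. Then
\begin{equation}\label{eq:primes}
c(m\tau+l)=\sigma m-m',\qquad cz=\sigma\alpha-\alpha',\qquad c\big(\beta(m)-\alpha(l)\big)=\alpha(m')-\alpha'(m).
\end{equation}
We write $P^\epsilon$ for the extension of $P_{A,B}$ by means of~$\epsilon$ in both $m$ and~$m'$.

\begin{lem}\label{lem:period}
Let $\epsilon\in V_\R$ and $\eta\in V_\R^*$ be irrational, and let $\Lambda$ be a coset of a full lattice in $V\times V$. There is a function~$h$, holomorphic near $\{(0,0)\}\times\C_\gamma$, such that
\[
\sum_{(m,l)\in\Lambda}P^\epsilon(m,m';m\tau+l+u)\,e\big(\beta(m)-\alpha(l)\big)=e(\alpha(u))\,h(z,u;\tau)
\]
for $\tau\in\H$, small generic~$u$, and small $\alpha,\alpha'$ in a narrow open cone around~$\eta$.
\end{lem}
\begin{proof}
Rescaling the elements of $A$ and $B$ changes $P_{A,B}$ at most by a sign. After doing so and splitting~$\Lambda$, we may assume that $m$ and $m'$ run independently over sets $b(m)\in\mu_b+\Z$ $(b\in B)$ and $a(m')\in\mu'_a+\Z$ $(a\in A)$. We may also assume that $B$ is $(\eta/c)$-positive and that $A$ is $(-\eta/c)$-positive.

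Let $\varsigma=\sqrt\sigma$. Both $\varsigma$ and $\varsigma^{-1}$ have positive real part on~$\C_\gamma$. Let $\tau$ range over a compact subset of~$\C_\gamma$, let $t_0$ be a small positive multiple of~$\epsilon$, and let $u$ be much smaller than~$t_0$. For $t\in t_0+iV_\R$, the real parts of $b(\varsigma m+cu/\varsigma+t)$ and $a(m'/\varsigma+t)$ are bounded away from~$0$. Their signs are those of $b(m)$ and $a(m')$, extended by~$\epsilon$. Parseval's formula, together with \eqref{eq:laplace} and~\eqref{eq:primes}, gives
\[
P^\epsilon(m,m';m\tau+l+u)=\Big(\frac{c}{2\pi i\varsigma}\Big)^r\int_{t_0+iV_\R}R_B\Big(m+\frac t\varsigma+\frac{cu}\sigma\Big)R_A(m'+\varsigma t)\,dt .
\]
By Cauchy--Schwarz the integrands have bounded $L^1$-norms. We may therefore sum over $m$ and~$m'$ under the integral, as distributions in $(\alpha,\alpha')$. By \eqref{eq:fourier1} and~\eqref{eq:primes}, the result is $e(\alpha(u))h$, where $h$ is a constant multiple of
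\begin{equation}\label{eq:h}
\varsigma^{-r}e\Big(-\frac{c\,z(u)}\sigma\Big)\int_{t_0+iV_\R}e\Big(-\frac{z(t)}\varsigma\Big)\prod_{b\in B}\varphi\Big(b\Big(\frac t\varsigma+\frac{cu}\sigma\Big)+\mu_b\Big)\prod_{a\in A}\varphi\big(a(\varsigma t)+\mu_a'\big)\,dt .
\end{equation}

Write $t=t_0+iy$. All factors $\varphi$ are bounded on the contour. The first product decays exponentially in the direction~$y$ unless all $b(y)\ge0$, which forces $\eta(y)/c>0$. The second decays unless all $a(y)\ge0$, which forces $\eta(y)/c<0$. So for small~$z$ the integrand decays exponentially in all directions, uniformly in our parameters. Thus \eqref{eq:h} is holomorphic in $(z,u,\tau)$. By Cauchy's theorem it does not depend on the size of~$t_0$, so it is defined near all of $\{(0,0)\}\times\C_\gamma$.
\end{proof}

\begin{prop}\label{prop:modular}
Let $\deg w\le D$ and $(\mu',\nu')=(\mu,\nu)\gamma^{-1}$. Coefficientwise in~$u$, we have
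\[
\sigma^{-r}K_{w,\mu',\nu'}\Big(\frac z\sigma,\frac u\sigma;\gamma\tau\Big)\equiv e\Big(\frac{c\,z\cdot u}\sigma\Big)K_{w,\mu,\nu}(z,u;\tau)\pmod{\cO_\gamma\cdot\cK_r^{D-1}}.
\]
\end{prop}
\begin{proof}
Choose an irrational $\eta$ with positive coordinates, and take $\alpha,\alpha'$ as in Lemma~\ref{lem:period}. Apply \eqref{eq:fourier} at $(z/\sigma,u/\sigma;\gamma\tau)$, with summation variables $(m',l')=(m,l)\gamma^{-1}$. We have $m'\gamma\tau+l'=(m\tau+l)/\sigma$ and $\alpha'/\sigma=\alpha-cz/\sigma$, and the character is unchanged. Therefore
\[
(-2\pi i)^re(\alpha\cdot u)\Big[\sigma^{-r}e\Big(-\frac{c\,z\cdot u}\sigma\Big)K_{w,\mu',\nu'}\Big(\frac z\sigma,\frac u\sigma;\gamma\tau\Big)-K_{w,\mu,\nu}(z,u;\tau)\Big]
\]
is the series in~\eqref{eq:fourier} with $w^\epsilon(m)$ replaced by $w^\epsilon(m')-w^\epsilon(m)$.

Insert Proposition~\ref{prop:cones}, evaluated at $m+t\epsilon$ and $m'+t\epsilon$ for small $t>0$. For each term~\eqref{eq:product}, split the range of summation into products of cosets in $V_1^2$ and~$V_2^2$. The components of $\epsilon$ and~$\eta$ are again irrational. The sum over~$V_1^2$ is given by Lemma~\ref{lem:period}. After rescaling, $B_2$ is $\eta$-positive and the second coset is a coset of the standard lattice in the coordinates~$B_2$. So the sum over~$V_2^2$ is given by~\eqref{eq:fourier}.

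Hence the bracket is a finite sum of terms $h(z,u;\tau)K_{w_2,\mu_2,\nu_2}(Lz,L'u;\tau)$ with $L,L'$ surjective and $\deg w_2\le D-1$. This identity holds on open sets accumulating at the origin, and thus near the origin. The part of such a term of given degree in~$u$ is a finite sum of elements of $\cO_\gamma\cdot\cK_r^{D-1}$ times rational functions of~$u$. To finish, apply any linear functional on rational functions that extends the coefficient of~$u^j$ on Laurent polynomials.
\end{proof}

\subsection{Reduction and the elliptic law}
\begin{prop}\label{prop:reduce}
Let $V\subseteq\Q^n$ be a subspace, $\Lambda$ a coset of a full lattice in~$V$, and $\cH$ a finite union of affine hyperplanes of~$V$. Let $f$ be as in Lemma~\ref{lem:pf}, and let $w$ be a polynomial of degree at most~$D$ in functions $\sgn(a(m)+\kappa)$. Assume that all hyperplanes $a+\kappa=0$ occurring in $f$ and~$w$ lie in~$\cH$. Then
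\[
\sum_{m\in\Lambda\setminus\cH}w(m)\,e(z\cdot m)f(m\tau)\in\cR\cdot\cK_n^D .
\]
If all hyperplanes of~$\cH$ are linear, the sum lies in~$\cK_n^D$ and has mixed weight at most~$k$.
\end{prop}
\begin{proof}
We use induction on $r=\dim V$, the case $r=0$ being trivial. All series below converge when the restriction of $\Im z$ to~$V$ is small and close to the direction~$\eta$.

By Lemma~\ref{lem:pf} we may assume that $f$ is a product~\eqref{eq:simple}. A translation of~$m$, which costs a factor in~$\cR$, makes all $\kappa_i$ zero. Use the $b_i$ as coordinates. After rescaling them by~\eqref{eq:dist}, the set $\Lambda$ is a finite union of cosets $\mu+\Z^r$. Let $w_0$ arise from~$w$ by deleting the constants~$\kappa$. Since $\Lambda$ is a lattice coset, $w=w_0$ on~$\Lambda$ outside a finite union $\cH'\supseteq\cH$ of hyperplanes, which we take to contain the walls of~$w_0$. So our sum differs from $\sum_\mu K^{[j]}_{w_0,\mu,\nu}(Lz;\tau)$ by a sum over $\Lambda\cap\cH'$, where $Lz$ is the restriction of~$z$ to~$V$.

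Split $\cH'$ into the open strata of its arrangement. On each stratum the weight is $w-w_0^\epsilon$ or $-w_0^\epsilon$, a polynomial of degree at most~$D$ in signs. The factors of~$f$ that are constant on the stratum lie in~$\cR$, and the product of the others is $\eta$-decaying. After a translation, the induction hypothesis applies.

If all hyperplanes are linear, no translations occur, $\cH'=\cH$, and all coefficients are constants.
\end{proof}

\begin{prop}\label{prop:elliptic}
Let $\deg w\le D$ and $\lambda\in\Z^r$. Coefficientwise in~$u$, we have
\[
K_{w,\mu,\nu}(z+\lambda\tau,u;\tau)\equiv e\big(-\lambda\cdot(\nu+u)\big)K_{w,\mu,\nu}(z,u;\tau)\pmod{\cR\cdot\cK_r^{D-1}}.
\]
Moreover, $\cR\cdot\cK_n^D$ is stable under $z\mapsto z+\lambda\tau$ for all $\lambda\in\Q^n$.
\end{prop}
\begin{proof}
Let first $\lambda=e_1$. Write $K$ for the series and $K^+$ for $e(\nu_1+u_1)K(z+e_1\tau)$. Then $K^+$ is the same series with the first factor $\varphi$ replaced by $\varphi-1$, and it converges for $-\Im\tau<\Im z_1<0$.

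Multiplying either series by $1-e(z_1)$ replaces its coefficient $g(m)$ by $g(m)-g(m-e_1)$. The difference of the first factors is $O(|q|^{|m_1|})$. The difference $w^\epsilon(m)-w^\epsilon(m-e_1)$ is supported on finitely many affine hyperplanes not parallel to~$e_1$. Hence both new series converge when $|\Im z_1|$ is small and the other $\Im z_i$ are close to $\frac12\Im\tau$. Subtracting them gives
\[
\big(1-e(z_1)\big)(K-K^+)=\sum_m\big(w^\epsilon(m)-w^\epsilon(m-e_1)\big)e(z\cdot m)\prod_{i\ge2}\varphi(m_i\tau+\nu_i+u_i).
\]
By telescoping each product of signs, the weight on the right is a combination of indicator functions of these hyperplanes, each multiplied by at most $D-1$ signs of affine forms. On each of the hyperplanes $m_2,\dots,m_r$ are coordinates. Proposition~\ref{prop:reduce}, applied on each stratum to each coefficient in~$u$, proves the congruence for~$e_1$. The other unit vectors are treated alike.

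Now use induction on~$D$. The stability of $\cR\cdot\cK^{D-1}$ allows us to iterate, which gives the congruence for all $\lambda\in\Z^r$. By~\eqref{eq:dist}, for every $M\in\N$ the series $K(z,u)$ is a linear combination of series $K_{w,\mu',\nu'}(Mz,u/M)$. For suitable~$M$ a given rational shift becomes integral in these series. So $\cR\cdot\cK^D_n$ is stable.
\end{proof}

\subsection{The main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take the coefficient of~$u^j$ in Propositions \ref{prop:modular} and~\ref{prop:elliptic}. This gives \eqref{eq:M} and~\eqref{eq:E} for $K^{[j]}(Lz;\tau)$, in weight $r+|j|$ and some level. By induction on~$D$ we get $\cK_n^D\subseteq\cJ_n^D$. Proposition~\ref{prop:reduce}, with $\cH$ the arrangement of~$S$, now gives everything except the level.

In the proof of that proposition, each subspace~$V$ is an intersection of hyperplanes of~$S$, and $\Lambda$ is a coset of $Z=\Z^n\cap V$ in $\frac1NZ$. As $f_p$ is $\Z^n$-periodic, we may average the partial fraction decomposition over~$Z$ at each step. A product~\eqref{eq:simple} is then replaced by the sum of its translates under $Z/\Z^r$, and the restrictions of this sum to the strata are again periodic. The polar hyperplanes of the product meet in the point~$-\nu$. So $-\nu$ is a vertex, and $\nu\in\frac1NZ$.

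Thus $\Psi^{(s)}_{S,p,w}$ is a linear combination of sums $\sum K^{[j]}_{w',\mu,\nu}(Lz;\tau)$ in which $(\mu,\nu)$ runs, modulo~$\Z^{2r}$, over a coset of $Z^2$ in $\frac1NZ^2$. The group $\Gamma(N)$ preserves this coset, and every $\lambda\in N\Z^n$ is integral on $\frac1NZ$. Hence each of these sums has level~$N$.
\end{proof}

If $w$ is constant, only Laurent coefficients of products of Kronecker's functions at torsion points occur. These satisfy the growth condition of \cite[Section~2.2]{MvI}, so the lattice sum is a polar quasi-Jacobi form on~$\Gamma(N)$.

\begin{cor}\label{cor:taylor}
For every polynomial~$Q$, the series $\sum_mw(m)Q(m)f_p(m\tau)$, over the same range of summation, is a quantum quasimodular form of level~$N$, mixed weight at most $\deg p+\deg Q$, and depth at most $\deg w$. It is quasimodular if $w$ is constant.
\end{cor}
\begin{proof}
Put $z=tz_0$ in~\eqref{eq:M}, with $z_0$ irrational, and compare Laurent coefficients in~$t$. By induction on~$D$, the coefficient of~$t^i$ in a form of weight~$k$ and depth at most~$D$ has weight $k+i$, depth at most~$D$ and the same level. For the lattice sum this proves the claim when $Q(m)=(z_0\cdot m)^i$. These powers span the homogeneous polynomials of degree~$i$.
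\end{proof}

\begin{rem}
For the sets of level one in~\cite{MvI} one can take $N=1$, and for their pairs $(S,U)$ of level two $N=2$. Indeed, among the equations of a vertex choose one from the top layer, with its vector in~$U$ if possible, and subtract it from the others of that layer. By the defining property of the pair, this gives a system of the same kind in rank $n-1$, and induction applies. Thus $w=1$ recovers \cite[Theorem~1.1]{MvI}. It also recovers \cite[Theorem~1.2]{MvI} on $\Gamma(2)$, with the elliptic law restricted to~$2\Z^n$.
\end{rem}

\section{Exact depth}\label{sec:depth}
\subsection{Laurent coefficients along a lattice}
Fix $\tau\in\H$ and an irrational $z_0\in\C^n$. For $\phi\in\cP_n$ and $l\in\Q^n$, let $\phi_k(l)$ be the coefficient of~$t^k$ in $\phi(tz_0-l\tau;\tau)$. The function $\phi_k$ is zero for all sufficiently negative~$k$.

Let $\Omega\subset\Q^n$ be a coset of a lattice of any rank~$r$, identified with~$\Z^r$. Let $\cS(\Omega)$ be the space of functions on~$\Omega$, modulo those supported on finitely many affine hyperplanes. At a zero of a non-zero finite sum $\sum_ac_aq^{a(l)}$, two of its terms have comparable size. So its zeros lie on finitely many hyperplanes. Hence $\cS(\Omega)$ is a vector space over the field $\mathbb F(\Omega)$ generated over~$\C$ by the functions $q^{a(l)}$, with $a$ a linear form.

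Let $\cS^D(\Omega)$ be the $\mathbb F(\Omega)$-span of the restrictions of all $\phi_k$ with $\phi\in\cJ_n^D$. For $h\in\cR$, each $h_k$ agrees generically on~$\Omega$ with an element of $\mathbb F(\Omega)$. So $\cS^D(\Omega)$ also contains the $\phi_k$ with $\phi\in\cR\cdot\cJ^D_n$.

\begin{lem}\label{lem:sequence}
Let $\rho(l)=\sum_jl^jw_j(l)$ be a finite sum of distinct monomials times chamber weights. If $\rho\in\cS^D(\Omega)$, then $\deg w_j\le D$ for all~$j$.
\end{lem}
\begin{proof}
We use induction on~$D$. The cases $D=-1$ and $r=0$ are clear. Otherwise, by Lemma~\ref{lem:VG}, we must show that the jumps of the~$w_j$ across any hyperplane have degree at most $D-1$. After a change of coordinates the hyperplane is $l_1=0$. Let $\Omega'$ be its intersection with~$\Omega$, and put $\mathcal V=\cS(\Omega')/\cS^{D-1}(\Omega')$.

For each integer~$\lambda$, consider $\rho(\lambda,\cdot)$ as an element of~$\mathcal V$. For $\pm\lambda>0$ it equals $\rho^\pm(\lambda)$, where $\rho^\pm$ is the $\mathcal V$-valued polynomial obtained by replacing each~$w_j$ by its limit from the side $\pm l_1>0$.

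On the other hand, let $\phi\in\cJ_n^D$. By~\eqref{eq:E}, the class of $\phi_k(\lambda,\cdot)$ in~$\mathcal V$ is a polynomial in $\lambda\in M\Z$ if $M$ is sufficiently divisible. Write $\rho$ as an $\mathbb F(\Omega)$-combination of such functions and clear denominators. This gives a non-zero polynomial~$G$ over $\mathbb F(\Omega')$ and a $\mathcal V$-valued polynomial~$T$ in two variables such that
\[
G(q^{\lambda/M})\,\rho^\pm(\lambda)=T(\lambda,q^{\lambda/M})\qquad\text{for all large }\pm\lambda\in M\Z .
\]
As $|q|<1$, a non-zero polynomial in $\lambda$ and $q^{\lambda/M}$ has only finitely many integer zeros. So both identities hold as identities of polynomials, and $\rho^+=\rho^-$ in~$\mathcal V$. Thus, in the jump of~$\rho$, the coefficient of each power of~$l_1$ lies in $\cS^{D-1}(\Omega')$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{The converse theorem}
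\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that $\Psi=\Psi^{(s)}_{S,p,w}$ lies in~$\cJ_n^D$. We show that $\deg w\le D$.

For $\Im x$ in a chamber~$C$, expand $f_p(x)=\sum_{l\in\Z^n}c_C(l)e(l\cdot x)$. The continuation of~$\Psi$ is a sum of series~\eqref{eq:cont} with coefficients $w(C)c_C(l)$. At $z=-l\tau$, only the terms with index~$l$ can have $n$ vanishing denominators. With $y=-2\pi iz_0$ we obtain
\begin{equation}\label{eq:residue}
\Psi_{-n}(l)=\sum_Cw(C)\,c_C(l)\int_Ce^{-y\cdot m}\,dm,
\end{equation}
where the integrals are read as rational functions of~$y$.

For $l\neq0$, the coefficient of $e(lx)$ in $\varphi_j(x)$ is $\frac12(\sgn\Im x+\sgn l)(2\pi il)^j/j!$. So Lemma~\ref{lem:pf} shows that generically
\[
c_C(l)=\sum_Bp_B(l)J_B(m,l)\qquad(m\in C),
\]
with quasi-polynomials~$p_B$ independent of~$C$. The function $c_C$ is not supported on finitely many hyperplanes. Otherwise a non-zero operator with constant coefficients would annihilate the decaying function $f_p\neq0$. Hence there is a coset~$\Omega$ of a full sublattice of~$\Z^n$ on which the $p_B$ are polynomials, and for which
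\[
c(m,\xi)=\sum_Bp_B(\xi)J_B(m,\xi)
\]
is not generically zero. By~\eqref{eq:laplace}, the Laplace transform of~$c$ in~$\xi$ is $R(x)=\sum_Bp_B(-\partial)R_B(x)$. This rational function is non-zero and does not depend on~$m$.

By~\eqref{eq:residue}, the function $\Psi_{-n}$ agrees generically on~$\Omega$ with
\[
\rho(\xi;y)=\int w(m)\,c(m,\xi)\,e^{-y\cdot m}\,dm .
\]
Lemma~\ref{lem:sequence} applies for every irrational~$y$. Hence $\rho$ is a finite sum $\sum_iQ_i(\xi)w_i(\xi)R_{E_i}(y)$, where $Q_i$ is a polynomial, $w_i$ is a product of at most $D$ signs, and $E_i$ is a basis of~$\Q^n$. By Lemma~\ref{lem:adapted} we may assume that $w_i(\xi)$ depends only on the values $\xi\cdot b$, with $b$ in a subset $E_i'\subseteq E_i$ of at most $D$ elements. It follows that generically
\begin{equation}\label{eq:dual}
w(m)\,c(m,\xi)=\sum_iQ_i(\xi)\,w_i(\xi)\,J_{E_i}(\xi,m).
\end{equation}
Indeed, for fixed~$\xi$ both sides are supported on cones where $\xi\cdot m>0$. Their Laplace transforms in~$m$ converge near $y=\xi$, and they agree there.

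Now take the Laplace transform of~\eqref{eq:dual} in~$\xi$. The left side gives $w(m)R(x)$. In the $i$-th term on the right, the factor of~$J_{E_i}$ belonging to $b\notin E_i'$ integrates to $1/b^*(x)$, whatever the sign of~$b^*(m)$. So this term depends on~$m$ only through the signs of $b^*(m)$ with $b\in E_i'$, and it has degree at most~$D$. Evaluating at a point~$x$ where all terms are defined and $R(x)\ne0$ gives $\deg w\le D$.
\end{proof}

\section{Root lattices}\label{sec:roots}
We use coordinates with respect to the simple roots. The roots then generate~$\Z^n$, and $\lambda+\rho$ runs over~$\N^n$. Put
\[
\Delta(m)=\prod_{\alpha\in\Delta_+}\alpha\cdot m,\qquad f(x)=\prod_{\alpha\in\Delta_+}\big(e(-\alpha\cdot x/2)-e(\alpha\cdot x/2)\big)^{-k}.
\]
A reflection multiplies $\Delta$ by~$-1$ and $f$ by~$(-1)^k$. By the Weyl dimension formula, $F_{\g,\ell,k}$ is a positive multiple of
\begin{equation}\label{eq:F}
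F(\tau)=\sum_{m\in\N^n}\Delta(m)^\ell f(m\tau)=\frac1{|W|}\sum_{\substack{m\in\Z^n\\ \Delta(m)\ne0}}\big(\sgn\Delta(m)\big)^{k+\ell}\Delta(m)^\ell f(m\tau).
\end{equation}

\subsection{Quantum modularity}
\begin{proof}[Proof of Theorem~\ref{thm:lie}\,(1)]
We have $f(2x)=\prod_\alpha\big(\frac14(X_{\alpha,0}-X_{\alpha,1/2})\big)^k$, and this polynomial is admissible. Split the range of $m/2$ into cosets of~$\Z^n$ and apply Corollary~\ref{cor:taylor}. It remains to compute the degree of $\sgn\Delta$.

The reflection in a root~$\alpha$ pairs off, up to sign, the positive roots that are neither proportional nor orthogonal to~$\alpha$. Paired roots agree up to sign on the hyperplane of~$\alpha$. So the jump of $\sgn\Delta$ across this hyperplane is $\pm2\sgn\Delta'$, where $\Delta'$ belongs to the system of roots orthogonal to~$\alpha$. By induction and Lemma~\ref{lem:VG}, we get $\deg\sgn\Delta=\omega(\g)$.
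\end{proof}

By Theorem~\ref{thm:main2}, for $k\not\equiv\ell$ the lattice sums used in this proof have depth exactly~$\omega(\g)$.

\subsection{Necessity of the parity condition}
Let $k+\ell$ be odd, and suppose that $F$ is a sum of quasimodular forms on~$\Gamma(M)$, with $M$ even and sufficiently divisible. Write $F$ as a polynomial in~$E_2$ with modular coefficients. The transformation laws show that, for coprime $a$ and $c\ne0$,
\begin{equation}\label{eq:polar}
F\Big(\frac ac+\frac{it}{2\pi}\Big)=\sum_{j\ge0}A_j(c)\,t^{-j}+o(1)\qquad(t\downarrow0).
\end{equation}
The sum is finite, and the Laurent polynomials~$A_j$ depend only on $(a,c)$ modulo~$M$. We show that this is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:lie}\,(2) for odd $n_+$]
Let $\tau=M/c+it/2\pi$ with $c>0$ and $c\equiv\pm1\pmod M$. The coefficient of~$t^{-j}$ is $A_j(\pm c)$, where $A_j$ belongs to the class $(0,1)$. It therefore cannot be asymptotic, on both progressions, to positive multiples of the same odd power of~$c$.

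Let $k>\ell$. We have $t^{kn_+}|f(m\tau)|\le\Delta(m)^{-k}$. The limit of $t^{kn_+}f(m\tau)$ is $\Delta(m)^{-k}$ for $m\in c\N^n$, and $0$ otherwise. Dominated convergence gives
\[
t^{kn_+}F(\tau)\longrightarrow c^{(\ell-k)n_+}\sum_{m\in\N^n}\Delta(m)^{\ell-k},
\]
which is a contradiction if the series converges. For $n\ge2$ it does, since $\Delta(m)\ge m_1\cdots m_n(m_1+\dots+m_n)$. It diverges only for $n=1$ and $k=\ell+1$. In that case $t^kF(it/2\pi)\sim\log(1/t)$, which also contradicts~\eqref{eq:polar}.

Let $k<\ell$. Write $f(x)=\sum_lZ(l)e(l\cdot x/2)$. Thus $Z(l)$ counts the representations $l=\sum_{\alpha}\sum_{j=1}^kl_{\alpha,j}\alpha$ with positive odd~$l_{\alpha,j}$. The function $\Delta(y)^\ell f(iy/2\pi)$ is bounded and decays exponentially on~$\R_+^n$, and it dominates the summands. Riemann sums in each residue class modulo~$c$ give
\[
t^{\ell n_++n}F(\tau)\longrightarrow c^{-\ell n_+-n}\sum_lZ(cl)\int_{\R_+^n}\Delta(y)^\ell e^{-l\cdot y/2}\,dy .
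\]
By Ehrhart's theorem for relatively open rational polytopes, $Z(cl)$ is a quasi-polynomial in odd~$c$ of degree at most $kn_+-n$. Its period is bounded independently of~$l$, so we may assume that it divides~$M$. The coefficient of $c^{kn_+-n}$ is non-negative, and it is positive for $l=k\sum_\alpha\alpha$. So on each progression the convergent sum over~$l$ is a polynomial of degree $kn_+-n$ with positive leading coefficient. The total exponent $(k-\ell)n_+-2n$ is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}\,(2) for $k>\ell n_++n+1$]
We may assume $n\ge2$. We find a term in the expansion at $Ma/c$ that depends on~$a$.

\emph{Notation.} Let $n_0$ be the largest number of positive roots that vanish on a non-zero vector. Let $\Xi$ be the set of primitive $\xi\in\Z^n$, up to sign, that attain this number. Put $n_1=n_+-n_0$. Put $\delta=0$ if $n_1$ is odd and $\delta=1$ if it is even, and let $\beta=kn_1+\delta$.

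For $\xi\in\Xi$, factor $\Delta=\Delta_\xi\Delta^\xi$ and $f=f_\xi f^\xi$, where the first factors collect the roots vanishing on~$\xi$. The reflections in these roots fix~$f^\xi$. They also fix a unique linear form $\lambda_\xi$ with $\lambda_\xi(\xi)=1$. Put $\kappa_\xi=\Delta^\xi(\xi)$ and $g_\xi(x)=f^\xi(x\xi)$. Then
\[
g_\xi(-x)=(-1)^{kn_1}g_\xi(x),\qquad g_\xi(x+1)=\varepsilon_\xi g_\xi(x),\qquad \varepsilon_\xi=(-1)^{k\sum_\alpha\alpha\cdot\xi}.
\]
At $x=0$ we have $g_\xi(x)\sim\kappa_\xi^{-k}(-2\pi ix)^{-kn_1}$. The poles outside~$\Z$ have smaller order.

\emph{A twisted limit.} Let $c$ be a large prime, and let $\chi$ be a non-trivial character modulo~$c$ with $\chi(-1)=(-1)^\beta$. By~\eqref{eq:polar},
\[
F_\chi(t)=\sum_{a\bmod c}\bar\chi(a)F\Big(\frac{Ma}c+\frac{it}{2\pi}\Big)\longrightarrow0 .
\]
We evaluate $F_\chi$ using the second sum in~\eqref{eq:F}. The terms with $m\equiv0\pmod c$ cancel. For any other~$m$, at most $n_0$ positive roots satisfy $c\mid\alpha\cdot m$. The terms with fewer than $n_0$ such roots contribute $O(t^{-k(n_0-1)-\ell n_+-n})=o(t^{\delta-kn_0})$.

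The remaining points are $cm+j\xi$, where $\xi\in\Xi$, $c\nmid j$, and $m$ runs over a fixed complement of $\Z\xi$ with $\Delta_\xi(m)\ne0$. At such a point $t^{kn_0}f_\xi$ is independent of $a$ and~$j$. It tends to $\Delta_\xi(cm)^{-k}$ and is bounded by the absolute value of this limit. The sum of $f^\xi$ over~$a$ is $\chi(j)G_\xi(t(cm+j\xi))$, where
\[
G_\xi(y)=\sum_a\bar\chi(a)f^\xi\Big(\frac{Ma}c\xi+\frac{iy}{2\pi}\Big)=\Big(\frac{i\lambda_\xi(y)}{2\pi}\Big)^{\delta}\sum_a\bar\chi(a)g_\xi^{(\delta)}\Big(\frac{Ma}c\Big)+O(|y|^{\delta+1}).
\]
For $\delta=1$ we used the parity of~$\chi$ and the invariance of~$f^\xi$. All derivatives of~$G_\xi$ are bounded and decay exponentially in the direction~$\xi$.

Multiply the sum over~$j$ by~$t^{-\delta}$. Its part with $|j|\ll|m|$ is $O(|m|^{\ell n_++2})$. In the two tails $\sgn\Delta$ is constant, and we sum by parts $\ell n_++3$ times against~$\chi$. This leaves boundary terms of the same size and a remainder~$O(t)$. So the sum is $O(|m|^{\ell n_++2})$ uniformly in~$t$, and it tends to the Abel sum of its termwise limit. Since $|\Delta_\xi(m)|\gg|m|$, dominated convergence applies to the sum over~$m$.

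To record the limit, let $Q(x)=\Delta^\xi(m+x\xi)/\kappa_\xi$, a monic polynomial of degree~$n_1$, and put
\begin{align*}
H_{\xi,m}(x)&=|\kappa_\xi\Delta_\xi(m)|^{\ell-k}\,\sgn(Q(x))\,Q(x)^\ell\,\lambda_\xi(m+x\xi)^\delta,\\
\Theta_\xi(x)&=-\sum_m\sum_{y\in\R}\sum_{h\ge0}\frac{[H_{\xi,m}^{(h)}](y)}{(h+1)!}\,\overline B_{h+1}(x-y).
\end{align*}
Here $[\,\cdot\,](y)$ is the jump at~$y$, and $\overline B_h$ is the periodic Bernoulli function. The jumps occur at rationals of bounded denominator. So $\Theta_\xi$ is a piecewise polynomial function on $\R/\Z$, independent of~$c$ and of parity~$(-1)^\beta$. The Abel sum of $\chi(j)(j/c-y)^h$ over $j>cy$ equals $-\frac1{h+1}\sum_{j\bmod c}\chi(j)\overline B_{h+1}(j/c-y)$. Hence the vanishing of $\lim t^{kn_0-\delta}F_\chi(t)$ reads
\[
\sum_{\xi\in\Xi}\kappa_\xi^k\Big(\sum_{0<|b|<c/2}\bar\chi(b)\,\varepsilon_\xi^b\,g_\xi^{(\delta)}\big(\tfrac bc\big)\Big)\Big(\sum_{j\bmod c}\chi(j)\,\Theta_\xi\big(\tfrac jc\big)\Big)=0,
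\]
where we substituted $b\equiv Ma\pmod c$.

\emph{Positivity.} For characters of the other parity this identity is trivial. So the function
\[
a\longmapsto\sum_\xi\kappa_\xi^k\sum_{0<|b|<c/2}\varepsilon_\xi^b\,g_\xi^{(\delta)}\big(\tfrac bc\big)\,\Theta_\xi\big(\tfrac{ab}c\big)
\]
is constant on $(\Z/c\Z)^\times$. Divide by~$c^\beta$, and let $c\to\infty$ and $a/c\to x$. We find that $\sum_\xi\sum_{b\ge1}\varepsilon_\xi^bb^{-\beta}\Theta_\xi(bx)$ is constant on the irrational numbers.

For $h\le\ell n_1$, the piecewise $h$-th derivative of the $b$-th term has variation $O(b^{h+1-\beta})$, which is summable. We may thus differentiate repeatedly, and at each step the atomic and the absolutely continuous parts vanish separately. Adding all jumps of the derivative of order~$\ell n_1$ gives
\begin{equation}\label{eq:final}
\sum_{\xi\in\Xi}T_\xi\sum_{b\ge1}\varepsilon_\xi^b\,b^{\ell n_1+1-\beta}=0,\qquad T_\xi=\sum_m\sum_y[H^{(\ell n_1)}_{\xi,m}](y).
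\end{equation}
If $n_1$ is odd, $H_{\xi,m}^{(\ell n_1)}$ is a positive multiple of $\sgn Q$, whose jumps add up to~$2$. If $n_1$ is even, it is a positive multiple of $(x-x_0)\sgn Q(x)$ for some~$x_0$. The jumps of this function add up to twice the length of $\{Q<0\}$. This length is positive for generic~$m$, because the zeros of~$Q$ are then simple. Thus $T_\xi>0$ in both cases.

The sum over~$b$ in~\eqref{eq:final} has the sign~$\varepsilon_\xi$, so we have a contradiction if all $\varepsilon_\xi$ agree. Outside types $B_2$, $G_2$ and~$F_4$, the node of the Dynkin diagram whose removal leaves the most roots is unique up to diagram automorphisms. Then $\Xi$ is one orbit under the automorphisms of the root system, and the signs agree. In types $G_2$ and~$F_4$ the sum of the positive roots lies in~$2\Z^n$, so all signs are~$1$.

There remains $B_2$ with $k$ odd. Here $\Xi$ has two elements with $(|\kappa_\xi|,\varepsilon_\xi)=(2,1)$ and two with $(1,-1)$, and $T_\xi$ is proportional to $|\kappa_\xi|^{\ell-k}$. So \eqref{eq:final} becomes $2^{\ell-k}=1-2^{2-3(k-\ell)}$, which is false since $k-\ell>3$.
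\end{proof}

\end{document}
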